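\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[1]{\langle#1\rangle}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\title[Layered Flow around Topography]{Layered Flow around Topography for a Strongly Stratified Inviscid Fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

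\begin{document}

\begin{abstract}
We consider the inviscid 3d Boussinesq equations in a bounded region with curved, sloping boundary. A formal theory going back to Drazin (1961) predicts that at small Froude number the fluid moves around obstacles rather than over them, and obeys the 2d Euler equations on each horizontal cross-section. We justify this for smooth solutions with prepared data, on arbitrarily long time intervals. In a strictly convex tank, a fluid set in motion smoothly from rest by an arbitrary force converges to the layered flow together with all spatial derivatives. Over arbitrary smooth periodic terrain, every finite energy layered flow that is regular on almost every layer is a strong $L^2$ limit of smooth solutions. The main tool is a weighted Sobolev norm in which the Leray projection is almost orthogonal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
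Let $\Omega$ be a smooth, bounded, connected domain in $\R^3$ or in $\T^2\times\R$, with outer normal $n$ and coordinates $(x,z)=(x_1,x_2,z)$. The velocity $u$ and the buoyancy perturbation $\theta$ of an ideal, stably stratified fluid in $\Omega$ satisfy
\begin{equation}\label{eq:B}
\begin{cases}
\partial_t u+u\cdot\nabla u+\nabla p=\eps^{-1}\theta e_3+f,\\
\partial_t\theta+u\cdot\nabla\theta=-\eps^{-1}N^2(z)u_3,\\
\div u=0,\qquad u\cdot n|_{\partial\Omega}=0.
\end{cases}
\end{equation}
The smooth function $N>0$ is the profile of the buoyancy frequency, $f$ is a given force and $\eps\in(0,1]$ is the Froude number.

For small $\eps$ the fluid lacks the energy to climb over an obstacle \cite{Sh}. Drazin \cite{Dr} developed a formal expansion in the Froude number for steady flow past a three-dimensional body. Its leading term is horizontal and passes around each cross-section of the body separately. For time-dependent flows (see also \cite{Li}) this term $(v,0)$ solves
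\begin{equation}\label{eq:E}
\begin{cases}
\partial_t v+v\cdot\nabla_h v+\nabla_h q=f_h,\quad \div_h v=0&\text{in }\Omega_z:=\{x:(x,z)\in\Omega\},\\
v\cdot n_h=0&\text{on }\partial\Omega_z,\\
v(0)=v_0,
\end{cases}
\end{equation}
with the height $z$ as a parameter. This is a standard picture of flow around mountains, and it has been tested in the laboratory \cite{HS}.

Without boundaries the limit $\eps\to0$ is well understood: see \cite{EM} for the torus, \cite{Wi} for convergence in $\R^3$, and \cite{Ta} for existence and convergence on long time intervals in $\R^3$. Uniform existence between flat horizontal walls is obtained in \cite{DLS} under compatibility conditions at the walls. All of these works use Sobolev estimates that are uniform in $\eps$.

Such estimates are not expected when the boundary slopes, because reflection then changes the wavelength of internal waves. This produces critical layers \cite{BDS} and wave attractors \cite{CS,DWZ}, along which energy moves to small scales. The usual $H^m$ estimate contains a factor $e^{Ct/\eps}$, and gives a time of existence that tends to zero with $\eps$. To our knowledge it has remained open, apart from explicit solutions, whether \eqref{eq:E} describes smooth inviscid flows in a three-dimensional domain with sloping boundary. This is the question we answer here.

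\subsection{Layers and Singular Heights}
A point of $\partial\Omega$ is \emph{critical} if $n=\pm e_3$ there. A critical point $(x_0,z_0)$ is a \emph{pole} if near it
\begin{equation}\label{eq:pole}
\Omega=\{\pm(z-z_0)>h(x-x_0)\},\qquad h(0)=0,\quad\nabla h(0)=0,\quad\nabla^2h(0)>0.
\end{equation}
Thus the bottom of a bowl is a pole, and the summit of a mountain is not. Let $\Sigma$ be the set of heights of the critical points that are not poles. It is compact, since poles are isolated critical points, and it has measure zero by Sard's theorem. For $z\notin\Sigma$ the connected components of $\Omega_z$ are smooth domains, which we call \emph{layers}. A horizontal vector field is \emph{layered} if on each layer it is divergence free and tangent to the boundary.

Given $T>0$, we write $\cD$ for the class of scalar or vector functions in $C^\infty([0,T]\times\overline\Omega)$ that vanish for $z$ in some neighborhood of $\Sigma$. If $\Omega\subset\R^3$ is strictly convex, by which we mean that $\partial\Omega$ is connected and has positive Gauss curvature, then $\Sigma=\emptyset$ and $\cD$ contains all smooth functions.

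Throughout we make one topological assumption:
\begin{equation}\label{eq:H}
\text{if $\beta\in C^\infty(\overline\Omega)$ and $\nabla_h\beta=0$, then $\beta e_3$ is a gradient.}
\end{equation}
This holds if $\Omega$ is simply connected, since $\beta e_3$ is curl free. It holds if every $\Omega_z$ is connected, since then $\beta=\beta(z)$. It also holds over any periodic terrain,
\begin{equation}\label{eq:terrain}
\Omega=\{(x,z)\in\T^2\times\R:\ b(x)<z<H\},\qquad b\in C^\infty(\T^2),\quad \max b<H,
\end{equation}
where $-\int_z^H\beta(x,z')\,dz'$ is a potential. It fails for vertical loops, such as an upright solid torus.

\subsection{Main Theorems}
The first result justifies the expansion in the Froude number to all orders.

\begin{thm}\label{thm:main}
Let $T>0$, let $f\in\cD$, and let $v_0\in\cD$ be layered and independent of time. Then the solution $v$ of \eqref{eq:E} belongs to $\cD$, and there are profiles $u^k,\theta^k\in\cD$, $k\geq0$, with $u^0=(v,0)$ and with each $u^k$ divergence free and tangent to $\partial\Omega$, for which the following holds.

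Given integers $m\geq3$ and $J\geq2m$, put
\begin{equation}\label{eq:Ua}
U^a:=\sum_{k=0}^J\eps^{2k}(u^k,\eps\theta^k).
\end{equation}
There are $\eps_0,C>0$ such that for $\eps\leq\eps_0$ and all smooth data, with $u_0$ divergence free and tangent to $\partial\Omega$, that satisfy
\begin{equation}\label{eq:prep}
\norm{(u_0,\theta_0)-U^a(0)}_{H^m}\leq\eps^{2J+1},
\end{equation}
the solution of \eqref{eq:B} is smooth on $[0,T]\times\overline\Omega$ and
\[
\sup_{[0,T]}\norm{(u,\theta)-U^a}_{H^m}\leq C\eps^{2J+1-2m}.
\]
In particular $\norm{u-(v,0)}_{H^m}\leq C\eps^2$ and $\norm{\theta}_{H^m}\leq C\eps$ on $[0,T]$.

If $v_0=0$ and $f$ vanishes to infinite order at $t=0$, then $U^a(0)=0$. In this case the conclusions hold, for all $m$ and $J$ as above, for the solution that starts from rest.
\end{thm}

If we ask only for convergence in energy, the flow need not vanish near the singular heights, and it need not have any regularity in $z$.

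\begin{thm}\label{thm:L2}
Let $f=0$ and $v_0\in L^2(\Omega;\R^2)$. Suppose that for almost every $z$ the field $v_0(\cdot,z)$ lies in $H^3(\Omega_z)$, is divergence free and is tangent to $\partial\Omega_z$. Let $v$ be the global solution of \eqref{eq:E}. Then there are times $T_\eps\to\infty$ and smooth solutions $(u^\eps,\theta^\eps)$ of \eqref{eq:B} on $[0,T_\eps]\times\overline\Omega$ such that for every $T>0$
\[
\sup_{[0,T]}\Big(\norm{u_h^\eps-v}_{L^2}+\norm{u_3^\eps}_{L^\infty}+\norm{\theta^\eps}_{L^\infty}\Big)\to0\qquad\text{as }\eps\to0.
\]
\end{thm}

We comment on the meaning and the limits of these statements.

\subsubsection*{Flow past Mountains}
In the domain \eqref{eq:terrain}, take any bounded wind profile $c(z)e_1$ and let $v_0$ be its two-dimensional Leray projection on each layer. This is a steady potential flow around every contour of the terrain, that is, Drazin's flow. By Theorem \ref{thm:L2} it is a limit of smooth unforced solutions, whatever the shape of the mountains. Since $\int_0^zN^2+\eps\theta$ is transported, every particle of these solutions stays within $o(\eps)$ of its initial height on $[0,T]$.

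\subsubsection*{Summits}
The vanishing near $\Sigma$ cannot be dropped from Theorem \ref{thm:main}. Suppose that $b$ in \eqref{eq:terrain} has a nondegenerate global maximum, and take $v_0=0$ and $f=c'(t)e_1$ with $c(0)=0$. Above the summit $v=c(t)e_1$. On each small contour around the summit there is a point where $n_h$ is parallel to $e_1$, and there $v_1=0$. So $v(t)$ is discontinuous whenever $c(t)\neq0$, and uniform convergence is impossible.

\subsubsection*{The Initial Data}
Condition \eqref{eq:prep} removes the fast waves up to a finite order, in the spirit of \cite{BK}; see \cite{DDM} for a recent use of prepared data in singular limits. For constant $N$, $L^2$ convergence of the data already implies $L^2$ convergence of all weak solutions with energy inequality (Corollary \ref{cor:weak}). We do not treat data with waves of order one, unbounded domains, or the existence of exactly steady solutions.

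\subsubsection*{Related Techniques}
Correcting a high order approximate solution in norms weighted by the small parameter is a method of Gu\`es \cite{Gu}. Spaces in which a normal derivative counts as two tangential ones go back to Chen \cite{Ch}, and Lie derivatives are commuted with the Leray projection in \cite{Lin}. The new point is Proposition \ref{prop:almost}, which shows that suitable weights absorb the singular part of the pressure in any smooth domain.

\begin{proof}[Outline of the proofs]
In Section \ref{sec:energy} we give tangential derivatives the weight $\eps$ and general derivatives the weight $\eps^2$. In the resulting norm the singular term of \eqref{eq:B} is skew-symmetric up to a bounded error. Hence any sufficiently accurate smooth approximate solution is close to an exact one (Proposition \ref{prop:stab}).

Section \ref{sec:layers} shows that two-dimensional problems on the layers can be solved within $\cD$. The issue is smoothness at the poles, where the layers shrink to points. With this in hand we construct the profiles in Section \ref{sec:exp}, and we complete the proofs in Section \ref{sec:limit}.
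\end{proof}

\subsection{Notation}
The index $h$ refers to the variables $x_1,x_2$. For $V\in\R^4$ we write $V=(V',V_4)$ with $V'\in\R^3$. Constants $C$, and those implicit in $\lesssim$, never depend on $\eps$.

\section{Energy Estimates}\label{sec:energy}
We equip $L^2(\Omega;\R^4)$ with the inner product
\[
\ip{V,W}:=\int_\Omega V'\cdot W'+N^{-2}V_4W_4
\]
and its norm $\norm{\cdot}$. Let $\cH$ be the subspace where $V'$ is divergence free and tangent to $\partial\Omega$. Its orthogonal complement consists of the \emph{gradients} $(\nabla\pi,0)$. The orthogonal projections $\PP$ onto $\cH$ and $\QQ=1-\PP$ are bounded on every $H^j$, by regularity for the Neumann problem. With $U=(u,\theta)$, $F=(f,0)$ and $BU:=(-\theta e_3,N^2u_3)$, system \eqref{eq:B} reads
\begin{equation}\label{eq:abs}
\partial_tU+\PP\big(U'\cdot\nabla U+\eps^{-1}BU-F\big)=0,\qquad U(t)\in\cH.
\end{equation}
Note that $\ip{BV,V}=0$. All functions in this section are smooth on $\overline\Omega$.

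\subsection{Tangential Derivatives}
A vector field $\zeta\cdot\nabla$ is \emph{tangential} if $\zeta\cdot n=0$ on $\partial\Omega$. The commutator of two tangential fields is tangential. Fix a smooth extension $\nu$ of $n$ to $\overline\Omega$ and a defining function $d$ of $\partial\Omega$ that is positive in $\Omega$. With $\partial_\nu:=\nu\cdot\nabla$, set
\[
Z_0:=d\,\partial_\nu,\qquad Z_i:=\partial_i-\nu_i\partial_\nu\quad(i=1,2,3).
\]
These fields are tangential, and every tangential field is a combination of them with smooth coefficients:
\[
\zeta\cdot\nabla=\frac{\zeta\cdot\nu}{d}Z_0+\sum_{i=1}^3\zeta_iZ_i.
\]
Writing $Z_i=\zeta^{(i)}\cdot\nabla$, we define
\[
L_iV:=\big(Z_iV'-V'\cdot\nabla\zeta^{(i)}+(\div\zeta^{(i)})V',\ Z_iV_4\big),
\]
so that $L_i-Z_i$ is a smooth matrix. For a word $I=(i_1,\dots,i_k)$ let $L^I:=L_{i_1}\cdots L_{i_k}$ and $|I|:=k$. We put
\[
\norm{V}_{j,k}^2:=\sum_{|\alpha|\leq j}\sum_{|I|\leq k}\norm{\partial^\alpha L^IV}^2,
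\]
which is understood to be zero if $j<0$ or $k<0$.

If $D$ is a composition, in any order, of smooth matrices, at most $j$ arbitrary vector fields and at most $k$ tangential fields, then
\begin{equation}\label{eq:order}
\norm{DV}\lesssim\norm{V}_{j,k}.
\end{equation}
Indeed, one can move the arbitrary fields to the left, since each commutator with a tangential field replaces the pair by a single arbitrary field. One then expresses the tangential fields through the $L_i$. In particular, multiplication by a smooth matrix is bounded for $\norm{\cdot}_{j,k}$.

\begin{lemma}\label{lem:Lie}
\leavevmode
\begin{enumerate}
\item[(i)] $L_i$ maps smooth elements of $\cH$ into $\cH$.
\item[(ii)] There is a smooth matrix $A_i$ such that $L_i-A_i$ maps gradients to gradients.
\item[(iii)] $\PP$ and $\QQ$ are bounded for each norm $\norm{\cdot}_{j,k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $V\in\cH$ and $\zeta\cdot\nabla$ is tangential, then
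\begin{equation}\label{eq:curl}
\zeta\cdot\nabla V'-V'\cdot\nabla\zeta+(\div\zeta)V'=\curl(V'\times\zeta).
\end{equation}
On $\partial\Omega$ the field $V'\times\zeta$ is parallel to $n$, so its curl is orthogonal to all gradients. This proves (i). For (ii) we compute, with $\zeta=\zeta^{(i)}$,
\[
\big(L_i(\nabla\pi,0)\big)'=\nabla(Z_i\pi)+\big(\div\zeta-\nabla\zeta-(\nabla\zeta)^{\mathsf T}\big)\nabla\pi.
\]
By (i) and (ii),
\[
L_i\PP W=\PP L_i\PP W=\PP L_iW-\PP L_i\QQ W=\PP L_iW-\PP A_i\QQ W.
\]
Now (iii) follows by induction on $k$, starting from the boundedness of $\PP$ on $H^j$.
\end{proof}

\subsection{A Weighted Norm}
Fix $m\geq1$ and define
\[
(V,W)_\eps:=\sum_{|\alpha|+|I|\leq m}\eps^{4|\alpha|+2|I|}\ip{\partial^\alpha L^IV,\partial^\alpha L^IW},\qquad\norm{V}_\eps^2:=(V,V)_\eps.
\]
Uniformly in $\eps\in(0,1]$ we have
\begin{equation}\label{eq:equiv}
\norm{V}_\eps\simeq\sum_{j+k\leq m}\eps^{2j+k}\norm{V}_{j,k},\qquad\eps^{2m}\norm{V}_{H^m}\lesssim\norm{V}_\eps\lesssim\norm{V}_{H^m}.
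\end{equation}
Hence $\PP$, $\QQ$ and smooth matrices are uniformly bounded for $\norm{\cdot}_\eps$.

\begin{prop}[Almost orthogonality]\label{prop:almost}
For $V\in\cH$ and any gradient $G$,
\begin{align}
|(V,G)_\eps|&\leq C\eps\norm{V}_\eps\norm{G}_\eps,\label{eq:orth}\\
|(V,\PP BV)_\eps|&\leq C\eps\norm{V}_\eps^2.\label{eq:skew}
\end{align}
\end{prop}

\begin{proof}
Consider the term of $(V,G)_\eps$ with indices $\alpha$ and $I$, where $|\alpha|=j$ and $|I|=k$. By Lemma \ref{lem:Lie}, $L^IV\in\cH$ and
\[
G_I:=(L_{i_1}-A_{i_1})\cdots(L_{i_k}-A_{i_k})G
\]
is a gradient. Moreover $\norm{\partial^\alpha(L^IG-G_I)}\lesssim\norm{G}_{j,k-1}$ by \eqref{eq:order}. It remains to bound $\ip{\partial^\alpha L^IV,\partial^\alpha G_I}$, which vanishes if $j=0$.

If $j\geq1$, write $\partial^\alpha=\partial_i\partial^\gamma$ and let $\xi:=(\partial^\gamma L^IV)'$ and $\eta:=(\partial^\gamma G_I)'$. Since $\div\xi=0$ and $\curl\eta=0$, we have, with no summation over $i$,
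\[
\partial_i\xi\cdot\partial_i\eta=\sum_{l=1}^3\big(\partial_i\xi_l\,\partial_l\eta_i-\partial_l\xi_l\,\partial_i\eta_i\big).
\]
On the right we insert $\partial_i=Z_i+\nu_i\partial_\nu$ and $\partial_l=Z_l+\nu_l\partial_\nu$. The two terms $\nu_i\nu_l\,\partial_\nu\xi_l\,\partial_\nu\eta_i$ cancel, so pointwise
\[
|\partial_i\xi\cdot\partial_i\eta|\lesssim\sum_{l=1}^3\big(|Z_l\xi|\,|\nabla\eta|+|\nabla\xi|\,|Z_l\eta|\big).
\]
Using \eqref{eq:order} again, we obtain in all cases
\[
|\ip{\partial^\alpha L^IV,\partial^\alpha L^IG}|\lesssim\norm{V}_{j,k}\big(\norm{G}_{j,k-1}+\norm{G}_{j-1,k+1}\big)+\norm{V}_{j-1,k+1}\norm{G}_{j,k}.
\]
In \eqref{eq:equiv} the index pairs $(j,k-1)$ and $(j-1,k+1)$ both carry the weight $\eps^{2j+k-1}$. Multiplying by $\eps^{4j+2k}$ thus leaves one spare factor $\eps$, and \eqref{eq:orth} follows.

Since $B$ is skew-symmetric,
\[
|\ip{\partial^\alpha L^IV,\partial^\alpha L^IBV}|=|\ip{\partial^\alpha L^IV,[\partial^\alpha L^I,B]V}|\lesssim\norm{V}_{j,k}\big(\norm{V}_{j-1,k}+\norm{V}_{j,k-1}\big).
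\]
Therefore $|(V,BV)_\eps|\lesssim\eps\norm{V}_\eps^2$. Together with \eqref{eq:orth} for $G=\QQ BV$, this gives \eqref{eq:skew}.
\end{proof}

\begin{remark}[Growth of Linear Waves]
Choosing $\eps=(1+|\tau|)^{-1}$ in \eqref{eq:skew} shows that $e^{\tau\PP B}$ has norm at most $C(1+|\tau|)^{2m}$ on $\cH\cap H^m$. Whatever the geometry of the reflections, internal waves create small scales at most at a polynomial rate. We have used only that $B$ is a smooth skew-symmetric matrix, so this section applies equally when a variable Coriolis force is included.
\end{remark}

\subsection{Stability of Approximate Solutions}
We need three facts from the classical theory of the Euler equations in a bounded domain (\cite{Te}, \cite[Chapter 17]{Tay}), for $m\geq3$. First,
\begin{equation}\label{eq:temam}
\norm{\QQ(V'\cdot\nabla V)}_{H^m}\lesssim\norm{V}_{H^m}^2\qquad\text{for }V\in\cH.
\end{equation}
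Second, for a differential operator $D$ of order at most $m$ with smooth coefficients,
\begin{equation}\label{eq:moser}
\norm{[D,V'\cdot\nabla]V}\lesssim\norm{V}_{H^m}^2.
\end{equation}
Third, for fixed $\eps$, smooth data in $\cH$ give a unique smooth solution of \eqref{eq:abs}, which continues as long as its $H^3$ norm stays bounded. The proof is the one for the Euler equations, since $\PP B$ is bounded on every $H^j$.

\begin{prop}\label{prop:stab}
Let $m\geq3$, $K>4m$ and $T,M>0$. There are $\eps_0,C>0$ such that the following holds for $\eps\leq\eps_0$. Let $F$ and $U^a$ be smooth on $[0,T]\times\overline\Omega$, with $U^a(t)\in\cH$, and let $R$ be the left side of \eqref{eq:abs} evaluated at $U^a$. Let $U_0\in\cH$ be smooth, and assume that
\[
\sup_{[0,T]}\norm{U^a}_{C^{m+2}}\leq M,\qquad\sup_{[0,T]}\norm{R}_{H^m}+\norm{U_0-U^a(0)}_{H^m}\leq M\eps^K.
\]
Then the solution $U$ of \eqref{eq:abs} with data $U_0$ is smooth on $[0,T]$, and $\norm{U-U^a}_{H^m}\leq C\eps^{K-2m}$ there.
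\end{prop}

\begin{proof}
Put $V:=U-U^a$ and $a:=(U^a)'$. Then
\begin{equation}\label{eq:V}
\partial_tV+\eps^{-1}\PP BV+\PP(V'\cdot\nabla U^a)+\PP(a\cdot\nabla V)+\PP(V'\cdot\nabla V)=-R.
\end{equation}
We take the product $(\cdot,\cdot)_\eps$ with $V$. The second term contributes $O(\norm{V}_\eps^2)$ by \eqref{eq:skew}. So does the third, which is $\PP$ applied to a smooth matrix times $V$.

In the fourth term, \eqref{eq:curl} with $\zeta=a$ shows that $\QQ(a\cdot\nabla V)=\QQ(V'\cdot\nabla a,0)$, which is again bounded by $C\norm{V}_\eps$. To estimate $(V,a\cdot\nabla V)_\eps$, note that $[L_i,a\cdot\nabla]$ is a tangential field plus a matrix, and that $[\partial_i,a\cdot\nabla]$ is a vector field. By \eqref{eq:order},
\[
\norm{[\partial^\alpha L^I,a\cdot\nabla]V}\lesssim\norm{V}_{|\alpha|,|I|}.
\]
An integration by parts gives $|\ip{a\cdot\nabla W,W}|\lesssim\norm{a}_{L^\infty}\norm{W}^2$ for any $W$. Thus the fourth term contributes $O(\norm{V}_\eps^2)$ as well.

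By the same integration by parts, \eqref{eq:temam} and \eqref{eq:moser}, the fifth term contributes $O(\norm{V}_\eps\norm{V}_{H^m}^2)$. In view of \eqref{eq:equiv} we arrive at
\[
\frac{d}{dt}\norm{V}_\eps^2\leq C\norm{V}_\eps\big(\norm{V}_\eps+\eps^{-4m}\norm{V}_\eps^2+\eps^K\big),\qquad\norm{V(0)}_\eps\leq C\eps^K.
\]
As long as $t\leq T$ and $\norm{V}_\eps\leq\eps^{4m}$, Gr\"onwall's inequality gives $\norm{V}_\eps\leq C\eps^K$. Since $K>4m$, this improves on the assumed bound for small $\eps$, and so it holds as long as the solution exists in $[0,T]$. Then $\norm{V}_{H^m}\leq C\eps^{K-2m}$, and the solution continues up to time $T$.
\end{proof}

\section{Equations on the Layers}\label{sec:layers}
We say that a function defined on the layers belongs to $\cD$ if it is the restriction of an element of $\cD$. We write $\overline g$ for the function that on each layer equals the mean of $g$ over that layer. Besides \eqref{eq:E}, we consider its linearization at a layered field $a$,
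\begin{equation}\label{eq:LE}
\partial_tv+a\cdot\nabla_hv+v\cdot\nabla_ha+\nabla_hq=f_h,\qquad v\text{ layered},\qquad v(0)=v_0.
\end{equation}

\begin{prop}\label{prop:layers}
\leavevmode
\begin{enumerate}
\item[(a)] If $g\in\cD$, then $\overline g\in\cD$.
\item[(b)] Let $g,\gamma\in\cD$ satisfy $\int_Sg=\int_{\partial S}\gamma/|n_h|$ on every layer $S$. Then the solution of
\begin{equation}\label{eq:Neu}
\Delta_h\phi=g\ \text{ in }S,\qquad n_h\cdot\nabla_h\phi=\gamma\ \text{ on }\partial S,\qquad\overline\phi=0
\end{equation}
belongs to $\cD$. In particular, the layerwise Leray projection $\PP_h$ preserves $\cD$.
\item[(c)] Let $f_h,v_0,a\in\cD$, with $v_0$ and $a$ layered. Then the solutions $(v,q)$ of \eqref{eq:E} and of \eqref{eq:LE}, normalized by $\overline q=0$, belong to $\cD$.
\end{enumerate}
\end{prop}

We use the following classical facts. On a smooth bounded connected domain in $\R^2$ or $\T^2$, each of the problems \eqref{eq:Neu}, \eqref{eq:E} and \eqref{eq:LE} has a unique normalized smooth solution for smooth compatible data, on all of $[0,T]$ (\cite{Ka}, \cite[Chapter 17]{Tay}). If the domain and the data depend smoothly on a parameter, then the solution is jointly smooth in all variables. To see the latter, transport the problem to a fixed domain, using the Piola transform for velocities so that they remain divergence free and tangent. Difference quotients in the parameter then solve linearized problems with right sides bounded in every Sobolev space. One passes to the limit and iterates.

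\subsection{Smoothness at a Pole}
After a translation and a reflection, a pole is the tip of a \emph{cap} $\{h(x)\leq z\leq s_0^2\}$, with $h$ as in \eqref{eq:pole} and $s_0$ small. We rescale by
\[
x=sy,\qquad z=s^2,\qquad h^s(y):=s^{-2}h(sy),\qquad g^\sharp(t,y,s):=g(t,sy,s^2).
\]
The layers become a family of domains $S^s=\{h^s<1\}$ that is smooth for $|s|\leq s_0$.

Until the end of this section, a lower index $k$ denotes the coefficient of $s^k$ in the Taylor expansion at $s=0$. Let $\cP_k$ be the space of polynomials in $y$ of degree at most $k$ and of the same parity as $k$, with $\cP_k=\{0\}$ for $k<0$. We use the same symbol for vector valued polynomials. The coefficients of $h^s$ satisfy $h_k\in\cP_{k+2}$, and $h_0$ is a positive definite quadratic form. So $E:=S^0$ is an ellipse.

\begin{lemma}\label{lem:pole}
A function $g$ on the cap minus the pole extends smoothly to the cap if and only if $g^\sharp$ extends smoothly to $s=0$ and $g^\sharp_k(t,\cdot)\in\cP_k$ for all $k$ and $t$.
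\end{lemma}

\begin{proof}
We have $(x^\alpha z^l)^\sharp=s^{|\alpha|+2l}y^\alpha$, and the monomials $y^\alpha$ with $|\alpha|+2l=k$ for some $l\geq0$ form a basis of $\cP_k$. Necessity thus follows from Taylor's formula. Conversely, Borel's lemma provides a smooth function $\tilde g(t,x,z)$ such that $(g-\tilde g)^\sharp$ vanishes to infinite order at $s=0$. Since $\nabla_x=s^{-1}\nabla_y$ and $\partial_z=(2s^2)^{-1}(s\partial_s-y\cdot\nabla_y)$, all derivatives of $g-\tilde g$ tend to zero at the pole.
\end{proof}

The next lemma is the known polynomial solvability of the Neumann problem on an ellipse (see \cite{AS}). We include the proof to keep track of parity.

\begin{lemma}\label{lem:ellipse}
Let $k\geq0$ and $\Phi\in C^\infty(\overline E)$. Suppose that $\Delta\Phi\in\cP_{k-2}$ and that $\nabla h_0\cdot\nabla\Phi$ agrees on $\partial E$ with an element of $\cP_k$. Then $\Phi-\Phi(0)\in\cP_k$. In particular, the Leray projection $\PP_E$ of $E$ preserves each $\cP_k$.
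\end{lemma}

\begin{proof}
The elements of $\cP_k$ that vanish on $\partial E$ are exactly those of $(1-h_0)\cP_{k-2}$. Hence
\[
\cP_k\to\cP_{k-2}\times\cP_k|_{\partial E},\qquad P\mapsto(\Delta P,\nabla h_0\cdot\nabla P)
\]
is a map between spaces of equal dimension. Its kernel consists of the constants in $\cP_k$. For odd $k$ it is therefore bijective. For even $k$ its range has codimension one, so it equals the hyperplane defined by the compatibility condition of the Neumann problem. In both cases some $P\in\cP_k$ has the same data as $\Phi$. Then $\Phi-P$ is constant, and $\Phi-\Phi(0)=P-P(0)\in\cP_k$.

For the last claim, apply this to the potential of the gradient part of $X\in\cP_k$, using $\div X\in\cP_{k-1}$ and $\nabla h_0\cdot X\in\cP_{k+1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:layers}]
The solutions vanish on layers where the data vanish, so we only need to prove smoothness near a height $z_0\notin\Sigma$. For small $\delta$, the set $\overline\Omega\cap\{|z-z_0|\leq\delta\}$ is a disjoint union of finitely many caps and of a compact part without critical points. By Ehresmann's theorem, that part consists of finitely many smooth families of layers, to which the classical facts above apply. It remains to consider a cap.

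\emph{(a)} The function $\overline g^\sharp=|S^s|^{-1}\int_{S^s}g(t,sy,s^2)\,dy$ is smooth for $|s|\leq s_0$. It is even in $s$, because $S^{-s}=-S^s$. Lemma \ref{lem:pole} applies.

\emph{(b)} By (a) we may change the normalization to $\phi(t,0,z)=0$. With $\Gamma:=(\gamma\sqrt{1+|\nabla h|^2})^\sharp$, the function $\Phi:=\phi^\sharp$ solves
\[
\Delta\Phi=s^2g^\sharp\ \text{ in }S^s,\qquad\nabla h^s\cdot\nabla\Phi=\Gamma\ \text{ on }\partial S^s.
\]
The compatibility condition holds at $s=0$ by continuity, so $\Phi$ is smooth up to $s=0$. We write the boundary condition as
\[
\nabla h^s\cdot\nabla\Phi-\Gamma=(1-h^s)\Lambda\quad\text{in }S^s,
\]
with a smooth function $\Lambda$, and claim that $\Phi_k\in\cP_k$ and $\Lambda_k\in\cP_{k-2}$. If this holds for all indices below $k$, then comparing coefficients of $s^k$ gives
\[
\Delta\Phi_k\in\cP_{k-2},\qquad\nabla h_0\cdot\nabla\Phi_k-(1-h_0)\Lambda_k\in\cP_k.
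\]
Lemma \ref{lem:ellipse} yields $\Phi_k\in\cP_k$. Then $(1-h_0)\Lambda_k$ lies in $\cP_k$ and vanishes on $\partial E$, so $\Lambda_k\in\cP_{k-2}$. This proves the claim, and $\phi$ is smooth by Lemma \ref{lem:pole}. The statement on $\PP_h$ follows on taking $g=\div_hX$ and $\gamma=\nu_h\cdot X$.

\emph{(c)} By (b) we may assume that $f_h$ is layered. A smooth layered field $X$ vanishes at the pole, since $X_0^\sharp$ is a constant vector tangent to $\partial E$. Thus $s^{-1}X^\sharp$ is smooth, and its $k$-th coefficient lies in $\cP_{k+1}$. This applies to the initial data, to the force and to $a$.

The field $Y:=s^{-1}v^\sharp$ solves \eqref{eq:E} or \eqref{eq:LE} in $S^s$ with these rescaled data, so it is smooth up to $s=0$. We write its boundary condition as $\nabla h^s\cdot Y=(1-h^s)\Lambda$, and claim that
\begin{equation}\label{eq:claim}
Y_k\in\cP_{k+1},\qquad\Lambda_k\in\cP_k.
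\end{equation}

Consider first \eqref{eq:E} and $k=0$. A linear field that is divergence free and tangent to $\partial E$ is a multiple of $\nabla^\perp h_0$. Moreover $(\nabla^\perp h_0\cdot\nabla)\nabla^\perp h_0$ is a multiple of $y$, hence a gradient. By uniqueness $Y_0=c(t)\nabla^\perp h_0$ for some function $c$, and $\Lambda_0=0$.

Now let $k\geq1$ for \eqref{eq:E}, or $k\geq0$ for \eqref{eq:LE}, and assume \eqref{eq:claim} for the indices below $k$. Let $A:=Y_0$ in the first case and $A:=(s^{-1}a^\sharp)_0$ in the second, so that $A\in\cP_1$. The coefficients of $s^k$ satisfy
\[
\partial_tY_k+A\cdot\nabla Y_k+Y_k\cdot\nabla A+\nabla\Pi\in\cP_{k+1},\qquad\div Y_k=0,
\]
for some $\Pi$, together with
\begin{equation}\label{eq:bdry}
\nabla h_0\cdot Y_k-(1-h_0)\Lambda_k\in\cP_{k+2}.
\end{equation}
By Lemma \ref{lem:ellipse}, $(1-\PP_E)Y_k\in\cP_{k+1}$. Hence $X:=\PP_EY_k$ satisfies
\[
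\partial_tX+\PP_E(A\cdot\nabla X+X\cdot\nabla A)\in\PP_E\cP_{k+1},\qquad X(0)\in\PP_E\cP_{k+1}.
\]
The spatial operator on the left preserves the finite dimensional space $\PP_E\cP_{k+1}\subset\cP_{k+1}$. So this linear equation has a solution in that space, which equals $X$ by the $L^2$ energy estimate. Thus $Y_k\in\cP_{k+1}$, and \eqref{eq:bdry} gives $\Lambda_k\in\cP_k$.

This proves \eqref{eq:claim}. Since $v^\sharp=sY$, Lemma \ref{lem:pole} shows that $v\in\cD$. The equation then gives $\nabla_hq\in\cD$, and $q\in\cD$ by (b).
\end{proof}

\section{Expansion in the Froude Number}\label{sec:exp}
We insert the series $u=\sum\eps^{2k}u^k$, $\theta=\sum\eps^{2k+1}\theta^k$ and $p=\sum\eps^{2k}p^k$ into \eqref{eq:B}, and write $u^k=(v^k,w^k)$. The horizontal equations determine $p^k$ only up to a constant on each layer. We use this freedom by looking for pressures with
\[
\nabla p^k=\nabla q^k+\beta^ke_3,\qquad\nabla_h\beta^k=0,
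\]
which is permitted by \eqref{eq:H}. Collecting powers of $\eps$ gives $w^0=0$ and
\begin{align}
\partial_tv^k+\sum_{i+j=k}u^i\cdot\nabla v^j+\nabla_hq^k&=\delta_{k0}f_h,\label{eq:hor}\\
\partial_tw^k+\sum_{i+j=k}u^i\cdot\nabla w^j+\partial_zq^k+\beta^k&=\theta^k+\delta_{k0}f_3,\label{eq:ver}\\
\partial_t\theta^k+\sum_{i+j=k}u^i\cdot\nabla\theta^j&=-N^2w^{k+1}.\label{eq:buo}
\end{align}

\begin{prop}\label{prop:exp}
Under the assumptions of Theorem \ref{thm:main} there are $u^k,q^k,\theta^k,\beta^k\in\cD$ that solve \eqref{eq:hor}--\eqref{eq:buo} for all $k\geq0$, with $u^0=(v,0)$, $\div u^k=0$, $u^k\cdot n=0$ and $\nabla_h\beta^k=0$. If $v_0=0$ and $f$ vanishes to infinite order at $t=0$, they can be chosen to vanish at $t=0$.
\end{prop}

\begin{proof}
Let $(v^0,q^0)$ be the solution of \eqref{eq:E}, which lies in $\cD$ by Proposition \ref{prop:layers}(c). Suppose that $u^i,q^i$ have been found for $i\leq k$, and $\theta^i,\beta^i$ for $i<k$.

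\emph{Buoyancy and vertical velocity.} The functions
\begin{align*}
\tilde\theta&:=\partial_tw^k+\sum_{i+j=k}u^i\cdot\nabla w^j+\partial_zq^k-\delta_{k0}f_3,\\
g&:=\partial_t\tilde\theta+u^0\cdot\nabla\tilde\theta+\sum_{i=1}^ku^i\cdot\nabla\theta^{k-i}
\end{align*}
are known elements of $\cD$. We set
\[
\beta^k(t):=-\int_0^t\overline g\,dt',\qquad\theta^k:=\tilde\theta+\beta^k,\qquad w^{k+1}:=N^{-2}(\overline g-g).
\]
These belong to $\cD$ by Proposition \ref{prop:layers}(a). Equation \eqref{eq:ver} holds by definition, and \eqref{eq:buo} holds because $u^0\cdot\nabla\beta^k=0$. Moreover $w:=w^{k+1}$ has mean zero on every layer.

\emph{Incompressibility.} The boundary of a layer $S_z$ moves with outward normal speed $-n_3/|n_h|$ as $z$ increases. Therefore
\[
0=\frac{d}{dz}\int_{S_z}w=\int_{S_z}\partial_zw-\int_{\partial S_z}\frac{n_3w}{|n_h|}.
\]
This is the compatibility condition for
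\[
\Delta_h\phi=-\partial_zw,\qquad n_h\cdot\nabla_h\phi=-n_3w.
\]
By Proposition \ref{prop:layers}(b) there is a solution $\phi\in\cD$. The field $\tilde u:=(\nabla_h\phi,w)$ is then divergence free and tangent to $\partial\Omega$.

\emph{Horizontal velocity.} We seek $u^{k+1}=\tilde u+(\tilde v,0)$ with $\tilde v$ layered and $\tilde v(0)=0$. Equation \eqref{eq:hor} at order $k+1$ becomes \eqref{eq:LE} for $(\tilde v,q^{k+1})$, with $a=v^0$ and with the known force
\[
-\Big(\partial_t\tilde u_h+u^0\cdot\nabla\tilde u_h+\tilde u\cdot\nabla v^0+\sum_{i=1}^ku^i\cdot\nabla v^{k+1-i}\Big)\in\cD.
\]
Proposition \ref{prop:layers}(c) solves this in $\cD$, which completes the induction.

For the last assertion, extend $f$ smoothly by zero to negative times, and carry out the construction on $[-1,T]$ with zero data at $t=-1$. By induction and uniqueness, every profile vanishes on $[-1,0]$.
\end{proof}

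\section{Limit of Small Froude Number}\label{sec:limit}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Define $U^a$ by \eqref{eq:Ua} with the profiles of Proposition \ref{prop:exp}. It takes values in $\cH$ and is bounded in $C^{m+2}$ uniformly in $\eps$. By \eqref{eq:hor}, \eqref{eq:ver} and \eqref{eq:H}, it satisfies the momentum equation up to a gradient and an error $O(\eps^{2J+2})$. By \eqref{eq:buo} it satisfies the buoyancy equation up to an error $O(\eps^{2J+1})$. Both errors are polynomials in $\eps$ with smooth coefficients, so $\norm{R}_{H^m}\lesssim\eps^{2J+1}$. Since $2J+1>4m$, Proposition \ref{prop:stab} applies with $K=2J+1$ and gives the result. The statement about a start from rest follows from the last part of Proposition \ref{prop:exp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:L2}]
Since $\Sigma$ is a compact null set, there are smooth fields $g^{(j)}$ that vanish for $z$ near $\Sigma$ and satisfy $\sum_j\norm{g^{(j)}-v_0}_{L^2(\Omega)}^2<\infty$. By Proposition \ref{prop:layers}(b), the fields $\PP_hg^{(j)}$ are admissible initial data in Theorem \ref{thm:main}. Let $v^{(j)}$ be the corresponding solutions of \eqref{eq:E}, and put
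\[
e_j(z):=\norm{\PP_hg^{(j)}-v_0}_{L^2(\Omega_z)}^2\leq\norm{g^{(j)}-v_0}_{L^2(\Omega_z)}^2.
\]
Then $e:=\sum_je_j$ is integrable, so $e_j(z)\to0$ for almost every $z$.

Fix $T$. For almost every $z$ we have $v(\cdot,\cdot,z)\in C([0,T];H^3(\Omega_z))$, and the $L^2$ stability estimate for the 2d Euler equations gives
\[
\sup_{[0,T]}\norm{v^{(j)}-v}_{L^2(\Omega_z)}^2\leq e_j(z)\exp\Big(2\int_0^T\norm{\nabla_hv}_{L^\infty(\Omega_z)}\,dt\Big)\to0.
\]
By conservation of energy at each height, the left side is also at most $4e(z)+6\norm{v_0}_{L^2(\Omega_z)}^2$. Hence $v$ is measurable, and $v^{(j)}\to v$ in $C([0,T];L^2(\Omega))$ by dominated convergence.

Now apply Theorem \ref{thm: main} to $v^{(j)}$ on $[0,j]$, with $m=3$, $J=6$ and data $U^a(0)$. We obtain a sequence $\eps_j$, which we may take strictly decreasing to zero, such that for $\eps\leq\eps_j$ there is a smooth solution of \eqref{eq:B} on $[0,j]$ within $1/j$ of $(v^{(j)},0,0)$ in $L^\infty$. For $\eps_{j+1}<\eps\leq\eps_j$ we choose this solution and set $T_\eps:=j$.
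\end{proof}

We finish with data that are prepared only to leading order. Let $N$ be constant. We call $U\in C_w([0,T];\cH)$ an \emph{admissible weak solution} if for every $t\in[0,T]$ and every smooth $\Psi$ with values in $\cH$,
\begin{gather*}
\ip{U,\Psi}\Big|_0^t=\int_0^t\ip{U,\partial_t\Psi+U'\cdot\nabla\Psi}+\ip{F-\eps^{-1}BU,\Psi},\\
\norm{U(t)}^2\leq\norm{U(0)}^2+2\int_0^t\ip{F,U}.
\end{gather*}
Classical solutions have these properties as long as they exist.

\begin{cor}\label{cor:weak}
Let $N$ be constant, and let $T,f,v_0,v$ be as in Theorem \ref{thm:main}. For small $\eps$, every admissible weak solution satisfies
\[
\sup_{[0,T]}\norm{U-(v,0,0)}_{L^2}\leq C\big(\norm{U(0)-(v_0,0,0)}_{L^2}+\eps\big).
\]
\end{cor}

\begin{proof}
Theorem \ref{thm:main} provides a smooth solution $U^*$ with $\norm{U^*-(v,0,0)}_{H^3}\lesssim\eps$. In particular $\norm{\nabla U^*}_{L^\infty}\lesssim1$. We take $\Psi=U^*$ and combine the resulting identity with the energy inequality for $U$ and the energy equality for $U^*$. The terms containing $B$ cancel by skew-symmetry, and those containing $F$ cancel as well. For $V:=U-U^*$ this leaves
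\[
\norm{V(t)}^2\leq\norm{V(0)}^2-2\int_0^t\ip{V,V'\cdot\nabla U^*},
\]
and the claim follows from Gr\"onwall's inequality.
\end{proof}

\end{document}
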